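\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SV}{\mathbf{SVect}}\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\tPic}{\widetilde{\operatorname{Pic}}}
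\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\bx}{\boxtimes_f}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Ribbon Structures on Braided Fusion Categories and Supercohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the existence of ribbon structures on braided fusion categories to a property of simple slightly degenerate categories. When the simple factors are Galois conjugate to pseudo-unitary categories, we show that exactly one obstruction remains, the bottom layer of a class in supercohomology. We deduce that large families of braided fusion categories are ribbon.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\C$. A non-degenerate braided fusion category yields invariants of oriented 3-manifolds once it carries a ribbon structure, or equivalently a spherical structure. Whether such a structure always exists is the braided case of a question of Etingof, Nikshych and Ostrik \cite{ENO1}. It is recorded as open in \cite{FST}, where it limits the scope of the fully local Reshetikhin--Turaev theories, and it arises again in the work of Li and Ruan on property F \cite{LR}. We call the statement that every braided fusion category is ribbon the \emph{ribbon conjecture}.

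The main general result is that pseudo-unitary categories, and hence their Galois conjugates, are spherical \cite{ENO1}. However, a product of different Galois conjugates is usually not conjugate to a pseudo-unitary category. Once a symmetry of such a product is gauged, that result no longer applies. We treat this problem by extension theory, and we find that it is governed by the cohomology theory that classifies fermionic strongly fusion 2-categories \cite{D}.

\subsection{Extensions and spherical structures}

Every non-degenerate braided fusion category is obtained from its core by gauging a finite group \cite{DGNO}, and gaugings are classified by maps to a Picard space \cite{ENO2}. The obstructions to extending a spherical structure along one given graded extension were determined in \cite{CJ}. Section~\ref{sub:traces} reproves the special case that we need, using the module traces of \cite{Sch}. Li and Ruan showed that the existence of pivotal structures on all braided fusion categories is equivalent to a positivity property of transparent objects, again quantified over all such categories \cite{LR}. Our aim is to evaluate the obstructions in terms of the simple constituents of a category.

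\subsection{Results}

In Section~\ref{sub:factors}, we attach to a non-degenerate braided fusion category its \emph{simple factors}. They are s-simple slightly degenerate categories in the sense of \cite{DNO}. We call such a category $\cS$ \emph{equivariantly spherical} if, roughly, it has a spherical structure that extends multiplicatively to its invertible module categories, with the Clifford module $\cK$ having dimension $+\sqrt2$. Definition~\ref{def:eqsph} is the precise statement.

\begin{Theorem*}[Theorems~\ref{thm:sufficient} and~\ref{thm:equivalent}]
A non-degenerate braided fusion category is ribbon if its simple factors are equivariantly spherical. The ribbon conjecture holds if and only if every s-simple category is equivariantly spherical.
\end{Theorem*}

The class of $\cK$ is a central element of order two in $\Pic(\cS)$. Let $\Gamma_\cS$ be the quotient, and let $\alpha_\cS\in H^2(\mathrm B\Gamma_\cS;\Z/2)$ be the class of this extension. It is the bottom layer of a class in the supercohomology group $SH^4(\mathrm B\Gamma_\cS)$.

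\begin{Theorem*}[Theorem~\ref{thm:alpha}]
Let $\cS$ be a pseudo-unitary s-simple category. If $\alpha_\cS=0$, then all Galois conjugates of $\cS$ are equivariantly spherical. If $\alpha_\cS\neq0$, then there is a non-degenerate braided fusion category with no ribbon structure whose simple factors are Galois conjugates of $\cS$ and $\cS^{\rm rev}$.
\end{Theorem*}

The class $\alpha_\cS$ is known in physics as the Majorana, or $H^2$, layer of the anomaly of a symmetry \cite{ABK,BB}; see also \cite{DHJ}. Its relation to ribbon structures appears to be new. The mechanism is that a Galois automorphism can change the sign of $\sqrt2$, so that two factors may disagree about the dimension of $\cK$.

We obtain the following unconditional statement. Here $\cS$ is \emph{split} if it is the Deligne product of $\SV$ with a non-degenerate category.

\begin{Theorem*}[Corollary~\ref{cor:ribbon}]
Let $\cB$ be a non-degenerate braided fusion category, each of whose simple factors is Galois conjugate to a pseudo-unitary category. Suppose that each factor $\cS$ has one of the following properties: it is split; the field generated by its Frobenius--Perron dimensions does not contain $\sqrt2$; the Sylow $2$-subgroups of $\Gamma_\cS$ are cyclic, elementary abelian or dihedral. Then $\cB$ is ribbon.
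\end{Theorem*}

These results fall short of deciding the ribbon conjecture. We know no s-simple category with $\alpha_\cS\ne0$. On the other hand, the computation in \cite[Appendix~A]{D} shows that supercohomology alone cannot exclude one.

\section{Preliminaries}

\subsection{Spherical structures}

We use \cite{EGNO} as a general reference. A pivotal structure on a fusion category $\cC$ is a monoidal isomorphism $j\colon\mathrm{id}\to(-)^{**}$. It is determined by its dimension function $d$, and it is spherical if $d(X)=d(X^*)$ for all $X$. Two pivotal structures differ by a grading of $\cC$.

For $\sigma\in\Aut(\C)$, we say that $\cC$ is \emph{$\sigma$-positive} if it has a spherical structure with $\sigma(d(X))=\FP(X)$ for all $X$. By \cite[Proposition~8.23]{ENO1}, this holds if and only if $\sigma(\dim\cC)=\FP(\cC)$. So a faithfully graded extension of a $\sigma$-positive category is $\sigma$-positive.

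We will use the following observation twice.

\begin{Lemma}\label{lem:disjoint}
If two fusion subcategories $\cE$ and $\cT$ of a braided fusion category intersect trivially, then the adjoint subcategory $\cE_{\rm ad}$ centralizes $\cT$.
\end{Lemma}
\begin{proof}
For simple objects $X\in\cE$ and $Y\in\cT$, the space $\operatorname{End}(X\otimes Y)\cong\operatorname{Hom}(X^*\otimes X,Y\otimes Y^*)$ is one-dimensional. The double braiding of $X$ and $Y$ is thus a scalar, and $X\otimes X^*$ centralizes $Y$.
\end{proof}

\subsection{Picard groups and extensions}

Let $\cT$ be a braided fusion category, and let $\Pic(\cT)$ be the group of invertible $\cT$-module categories. A module category $\cM$ is invertible exactly when the two induction functors $\alpha^\pm$ from $\cT$ to its category of module endofunctors are equivalences. Setting $\partial\cM=(\alpha^-)^{-1}\alpha^+$ defines a homomorphism $\partial\colon\Pic(\cT)\to\Aut^{\rm br}(\cT)$ \cite{DN1}. It is an isomorphism if $\cT$ is non-degenerate \cite{ENO2}.

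A \emph{central extension} of $\cT$ is a faithfully graded fusion category $\cD=\bigoplus_{g\in G}\cD_g$ with $\cD_e=\cT$, together with a braided lift $\cT\to\cZ(\cD)$ of the inclusion. It gives a homomorphism $G\to\Pic(\cT)$, and the tensor product induces equivalences $\cD_g\boxtimes_\cT\cD_h\simeq\cD_{gh}$.

A \emph{crossed extension} is a $G$-crossed braided extension. It is central, the group $G$ acts on it by functors $T_g$ that restrict to $\partial\cD_g$ on $\cT$, and
\begin{equation}\label{eq:crossed}
m\otimes n\cong T_g(n)\otimes m\qquad\text{for } m\in\cD_g,\ n\in\cD.
\end{equation}
A homomorphism $G\to\Pic(\cT)$ comes from a crossed extension if and only if two successive obstructions vanish, the first in $H^3(\mathrm BG;\operatorname{Inv}(\cT))$ and the second in $H^4(\mathrm BG;\C^\times)$ \cite{ENO2}.

Killing such classes on a larger group is a familiar device, see for instance \cite{WWW}. We need to do it while keeping a class of degree two alive.

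\begin{Lemma}\label{lem:cover}
Let $G$ be a finite group, $G\to\Pic(\cT)$ a homomorphism, and $\alpha\in H^2(\mathrm BG;\Z/2)$. There is a surjection of finite groups $p\colon G'\to G$ such that $G'\to\Pic(\cT)$ comes from a crossed extension, the center of $G'$ has odd order, and $p^*\alpha\ne0$ if $\alpha\ne0$.
\end{Lemma}
\begin{proof}
Every class in $H_2(\mathrm BG;\Z/2)$ is represented by a closed surface. After adding handles, we obtain a closed connected aspherical surface $F$ and a surjection $\pi_1F\to G$ such that $\alpha|_F\neq0$ if $\alpha\neq0$.

Surface groups are good in the sense of Serre \cite{GJZ}: their cohomology with finite coefficients is the colimit of the cohomology of their finite quotients. As $F$ has dimension two, a class of degree at least three on a finite quotient therefore vanishes on some larger finite quotient. We apply this to the first obstruction, and then to the second, which lifts to a finite group of roots of unity. This gives a factorization $\pi_1F\to G_1\to G$ and a $G_1$-crossed extension. The class $\alpha$ is non-zero on $G_1$ if it is non-zero on $F$.

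Finally, we pull back to $G'=\mathbb F_3[G_1]\rtimes G_1$. The center of $G'$ is a $3$-group, and $G'\to G_1$ has a section, so that it is injective in cohomology.
\end{proof}

In particular, all invertible $\cT$-module categories occur as components of a single crossed extension.

\subsection{Slightly degenerate categories}

A braided fusion category $\cS$ is \emph{slightly degenerate} if its symmetric center is $\SV$. We write $f$ for the odd simple object of $\SV$, and $\bx$ for the Deligne product relative to $\SV$. One has $f\otimes X\not\cong X$ for every simple $X$ in $\cS$.

Let $\Aut(\cS/\SV)$ be the group of isomorphism classes of braided autoequivalences equipped with a monoidal trivialization on $\SV$. A given autoequivalence has two such trivializations. Since $\alpha^+$ and $\alpha^-$ agree on $\SV$, we may and will regard $\partial$ as taking values in $\Aut(\cS/\SV)$.

Let $\cK\in\Pic(\cS)$ be the category of modules over the Clifford algebra $1\oplus f$. It has order two, and each of its simple objects is fixed by $f$. We use the following two results.

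\begin{enumerate}
\item[(F1)] \emph{The kernel of $\partial\colon\Pic(\cS)\to\Aut(\cS/\SV)$ is $\{\cS,\cK\}$.} Indeed, a module category with an isomorphism $\alpha^+\cong\alpha^-$ is an object of $\cZ(\mathbf{Mod}(\cS))$ \cite{DN2}. This center has two components, which are distinguished by the braiding with $f$, and the identity component is $\mathbf{2SVect}$ \cite[Sections~2 and~3.1]{JFR}.
\item[(F2)] \emph{The category $\cS$ has a minimal non-degenerate extension $\cL=\cS\oplus\cR$} \cite{JFR}. \emph{Such extensions form a torsor over the group $\{\cE_\nu\}_{\nu\in\Z/16}$ of minimal extensions of $\SV$} \cite{LKW,JFR}. We write $\cL\bx\cE_\nu$ for this action, which is given by condensing $f\boxtimes f$. With its positive spherical structure, $\cE_\nu$ has Gauss sum $2e^{2\pi i\nu/16}$, and $\cE_8$ is pointed.
\end{enumerate}

\begin{Lemma}\label{lem:refine}
Let $\cD$ be a $G$-crossed extension of a minimal non-degenerate extension $\cL$ of $\cS$, and suppose that $G$ preserves $\cS$. Then $\cD$ is a central extension of $\cS$ by a group of order $2|G|$. Each $\cD_g$ is the sum of two components, whose images under $\partial$ are $T_g|_\cS$ with its two trivializations.
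\end{Lemma}
\begin{proof}
Consider the group of pairs $(g,u)$, where $u$ is a monoidal trivialization of $T_g$ on $\SV$. For $m\in\cD_g$ simple, the composite
\[
f\otimes m\to m\otimes f\to T_g(f)\otimes m\xrightarrow{\,u\,}f\otimes m
\]
is a scalar of square $1$. It equals $1$ for exactly one $u$, and we give $m$ the degree $(g,u)$. This is a grading by the hexagon axioms. Its trivial component is the centralizer of $f$ in $\cL$, which is $\cS$, and it is faithful because $\cR\neq0$.
\end{proof}

Given $F\in\Aut(\cS/\SV)$, let $\cL^F$ denote $\cL$ with the embedding of $\cS$ twisted by $F$. Define $\nu(F)\in\Z/16$ by $\cL^F\simeq\cL\bx\cE_{\nu(F)}$.

\begin{Corollary}\label{cor:nu}
If $\nu(F)=0$, then $F$ lies in the image of $\partial$.
\end{Corollary}
\begin{proof}
In this case $F$ extends to a braided autoequivalence of $\cL$. By Lemma~\ref{lem:cover}, that autoequivalence is some $T_g$ in a crossed extension of $\cL$ whose grading group preserves $\cS$. Now apply Lemma~\ref{lem:refine}.
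\end{proof}

\subsection{Simple factors}\label{sub:factors}

A slightly degenerate category $\cS$ is \emph{s-simple} if it is not pointed and has no fusion subcategory strictly between $\SV$ and $\cS$. It then has no non-trivial Tannakian subcategory, and its only invertible objects are $1$ and $f$.

There are two cases. If $f\notin\cS_{\rm ad}$, then $\cS=\cA\boxtimes\SV$ with $\cA=\cS_{\rm ad}$ simple and non-degenerate, so that $\cS$ is split. Otherwise $\cS_{\rm ad}=\cS$, and $\cS$ has no non-trivial grading. In both cases, $\cS$ has at most one spherical structure with $d(f)=1$.

By \cite[Theorem~4.13]{DNO}, a slightly degenerate category without non-trivial Tannakian subcategories is the product over $\SV$ of its pointed part and of s-simple subcategories, and these subcategories are unique up to permutation.

Let $\cB$ be a non-degenerate braided fusion category, and choose a maximal Tannakian subcategory $\Rep(G)$. Then $\cB$ is the equivariantization $\cD^G$ of a $G$-crossed extension $\cD$ of a non-degenerate category $\cB_0$, the core of $\cB$. The core does not depend on the choice, and by maximality it has no non-trivial $G$-stable Tannakian subcategory \cite[Sections~4 and~5]{DGNO}.

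\begin{Proposition}\label{prop:core}
Either $\cD$ or $\cD\boxtimes\SV$ is a central extension of a slightly degenerate category
\begin{equation}\label{eq:product}
\cS^+=\cQ\bx\cS_1\bx\dots\bx\cS_n,
\end{equation}
where $\cQ$ is pointed and the $\cS_a$ are s-simple. If this extension is spherical, then $\cB$ is ribbon.
\end{Proposition}

We call $\cS_1,\dots,\cS_n$ the \emph{simple factors} of $\cB$.

\begin{proof}
Let $\mathcal P$ be the maximal pointed subcategory of $\cB_0$, and let $\mathcal P'$ be its centralizer. The category $\mathcal P\cap\mathcal P'$ is symmetric, and its maximal Tannakian subcategory is $G$-stable. So $\mathcal P\cap\mathcal P'$ is $\mathbf{Vect}$ or $\SV$.

Suppose that $\mathcal P'$ contains a minimal non-trivial Tannakian subcategory $\cE$. It is not pointed, so that $\cE_{\rm ad}=\cE$. By Lemma~\ref{lem:disjoint}, the translates of $\cE$ under $G$ centralize one another. They therefore generate a $G$-stable Tannakian subcategory, which is a contradiction.

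If $\mathcal P\cap\mathcal P'=\mathbf{Vect}$, we take $\cS^+=\cB_0\boxtimes\SV$, with the extension $\cD\boxtimes\SV$. Otherwise, we take $\cS^+=\mathcal P\bx\mathcal P'$, which is the centralizer of $f$ in $\cB_0$, and we apply Lemma~\ref{lem:refine}. In both cases, \eqref{eq:product} follows by decomposing the centralizer of the pointed part of $\cS^+$.

Finally, a spherical structure on $\cD$ satisfies $d(T_gn)=d(n)$ by \eqref{eq:crossed}. It is thus $G$-invariant, and it induces a spherical structure on $\cD^G$.
\end{proof}

\section{Spherical extensions}

In this section, $\cT$ is a spherical braided fusion category whose invertible objects all have dimension $1$.

\subsection{Normalized traces}\label{sub:traces}

A \emph{trace} on a $\cT$-module category is a family of non-degenerate cyclic functionals on its endomorphism algebras that is compatible with partial traces \cite{Sch}. On an indecomposable module category, a trace is unique up to a scalar, and it is determined by its dimension function $t$. A trace exists if and only if the algebra $\underline{\operatorname{End}}(m)$ of a simple object $m$ has a special symmetric Frobenius structure. We call a trace \emph{normalized} if
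\[
t(m)\,t(m')=d\big(\underline{\operatorname{Hom}}(m,m')\big)\qquad\text{for all } m,m'.
\]

Let $\cD$ be a central extension of $\cT$. We say that a natural isomorphism $\phi_m\colon m\to m^{**}$ on $\cD_g$ is \emph{compatible} if $\phi_{m\otimes X}=\phi_m\otimes j_X$ for all $X\in\cT$. Since $j_X$ is a morphism of $\cZ(\cD)$, conjugating by the half-braiding shows that we also have $\phi_{X\otimes m}=j_X\otimes\phi_m$.

\begin{Lemma}\label{lem:traces}
Let $\cD$ be a central extension of $\cT$.
\begin{enumerate}
\item The formula $t(m)=\operatorname{Tr}(\phi_m)$ gives a bijection between compatible isomorphisms and traces on $\cD_g$.
\item Traces $t$ on $\cD_g$ and $t'$ on $\cD_h$ determine a trace $tt'$ on $\cD_{gh}$ such that $(tt')(m\otimes n)=t(m)t'(n)$.
\item If $\cD_g$ has a trace, then it has exactly two normalized traces $\pm t$. A product of normalized traces is normalized.
\end{enumerate}
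\end{Lemma}
\begin{proof}
(1) A compatible $\phi$ defines the trace $a\mapsto\operatorname{Tr}(\phi_ma)$. Conversely, given a trace, we normalize $\phi_m$ for $m$ simple by $\operatorname{Tr}(\phi_m)=t(m)$, and we extend by naturality. The morphisms $\phi_{m\otimes X}$ and $\phi_m\otimes j_X$ define the same functional on $\operatorname{End}(m\otimes X)$, so that they are equal.

(2) If $\phi$ and $\psi$ are compatible, then $\phi_m\otimes\psi_n$ is $\cT$-balanced. It therefore descends to a compatible isomorphism on $\cD_g\boxtimes_\cT\cD_h\simeq\cD_{gh}$.

(3) As $g$ has finite order, (2) gives a trace $\bar t$ on $\cD_{g^{-1}}$ with $t\bar t=\bar tt=d$. For $a,b\in\cD_g$, sphericity of $\cT$ gives
\[
t(a)\bar t(b^*)=d(a\otimes b^*)=d(b\otimes a^*)=t(b)\bar t(a^*).
\]
So $\bar t(a^*)=\kappa\,t(a)$ for a non-zero constant $\kappa$, and $t$ is normalized exactly when $\kappa=1$. Rescaling $t$ by $c$ multiplies $\kappa$ by $c^{-2}$, and $\kappa$ is multiplicative under products.
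\end{proof}

Let $\tPic(\cT)$ be the set of equivalence classes of pairs $(\cM,t)$, where $\cM$ is an invertible module category and $t$ is a normalized trace. By Lemmas~\ref{lem:cover} and~\ref{lem:traces}, it is a group under the product characterized by $(tt')(m\boxtimes n)=t(m)t'(n)$.

Every module autoequivalence of $\cM$ is the action of an invertible object of $\cT$, and so it preserves $t$. Hence the kernel of $\tPic(\cT)\to\Pic(\cT)$ is the central subgroup $\{\pm1\}$. By a \emph{section}, we mean a homomorphism $\Pic(\cT)\to\tPic(\cT)$ that splits this map.

\begin{Proposition}\label{prop:tpic}\leavevmode
\begin{enumerate}
\item The spherical structure of $\cT$ extends to a central extension $\cD$ if and only if $G\to\Pic(\cT)$ lifts to a homomorphism $G\to\tPic(\cT)$.
\item Conjugation by $(\cM,t)$ in $\tPic(\cT)$ is transport of structure along $\partial\cM$.
\item For slightly degenerate categories $\cT$ and $\cT'$ as above, induction defines homomorphisms from $\tPic(\cT)$ and $\tPic(\cT')$ to $\tPic(\cT\bx\cT')$. Their images commute, and $\partial$ of the module category induced from $\cM\in\Pic(\cT)$ is $\partial\cM\bx\mathrm{id}$.
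\end{enumerate}
\end{Proposition}
\begin{proof}
(1) A spherical structure on $\cD$ restricts to a multiplicative family of normalized traces. Conversely, by Lemma~\ref{lem:traces}, such a family gives a monoidal isomorphism $\mathrm{id}\to(-)^{**}$. It is spherical because $\bar t(m^*)=t(m)$.

(2) Realize the module categories in a crossed extension, and take dimensions in \eqref{eq:crossed}.

(3) Induction sends $\mathbf{Mod}_\cT(A)$ to $\mathbf{Mod}_{\cT\bx\cT'}(A)$. It preserves special symmetric Frobenius structures and tensor products of algebras. We fix the sign of the induced trace by keeping its value on the regular module. The formula for $\partial$ holds because $\cT'$ centralizes $A$, and commutativity then follows from (2).
\end{proof}

\subsection{Extensions whose center is not ribbon}

\begin{Proposition}\label{prop:nonribbon}
Suppose that $\cT$ has no non-trivial grading, and that $\tPic(\cT)\to\Pic(\cT)$ has no section. Then $\cT$ has a crossed extension $\cD$ such that $\cZ(\cD)$ is not ribbon.
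\end{Proposition}
\begin{proof}
Either the map is not surjective, or it is a central extension with non-zero class $\alpha$. By Lemma~\ref{lem:cover}, there is a $G$-crossed extension $\cD$ such that $G\to\Pic(\cT)$ does not lift to $\tPic(\cT)$, and such that the center of $G$ has odd order. Since $\cT$ has only one spherical structure, $\cD$ is not spherical by Proposition~\ref{prop:tpic}.

The crossed braiding embeds $\cD^G$ in $\cZ(\cD)$ as a fusion subcategory. Suppose that $\cD^G$ is spherical. Spherical structures on $\Rep(G)$ correspond to central elements of $G$ of order at most two, so that the restriction to $\Rep(G)$ is the standard structure. The algebra of functions on $G$ then has trivial twist and non-zero dimension. Its category of modules is therefore spherical \cite{KO}. But that category is $\cD$, which is a contradiction.
\end{proof}

\section{Ribbon structures}

\subsection{Equivariantly spherical categories}

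Let $\cS$ be slightly degenerate and spherical, with invertible objects of dimension $1$. The two normalized traces on $\cK$ take the values $\pm\sqrt2$ on the regular module. We write $(\cK,\pm\sqrt2)$ for the corresponding elements of $\tPic(\cS)$, which have order two.

\begin{Definition}\label{def:eqsph}
A slightly degenerate category $\cS$ is \emph{equivariantly spherical} if it has a spherical structure for which the invertible objects have dimension $1$, and such that:
\begin{enumerate}
\item[(E1)] the map $\partial\colon\Pic(\cS)\to\Aut(\cS/\SV)$ is surjective;
\item[(E2)] there is a section that sends $\cK$ to $(\cK,+\sqrt2)$.
\end{enumerate}
A \emph{parity character} is a homomorphism $\chi\colon\Pic(\cS)\to\{\pm1\}$ with $\chi(\cK)=-1$.
\end{Definition}

Multiplying a section by a parity character changes the sign of its value on $\cK$.

\begin{Lemma}\label{lem:positive}
Let $\cS$ be slightly degenerate and $\sigma$-positive. Then \textup{(E1)} holds, and there is a section that sends $\cK$ to $(\cK,\sigma^{-1}(\sqrt2))$. In particular, a pseudo-unitary $\cS$, for instance a pointed one, is equivariantly spherical.
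\end{Lemma}
\begin{proof}
By Galois conjugation, we may assume that $\cS$ is pseudo-unitary. Every crossed extension is then pseudo-unitary, and Frobenius--Perron dimensions give the section.

Minimal extensions are pseudo-unitary as well, and equivalences between them preserve the positive spherical structures. So $\cL^F$ and $\cL$ have the same Gauss sum, while the action of $\cE_\nu$ multiplies it by $e^{2\pi i\nu/16}$. Hence $\nu(F)=0$ for all $F$, and Corollary~\ref{cor:nu} applies.
\end{proof}

We also have to deal with the automorphisms that permute equivalent factors. In the non-degenerate case, the following module category appears in \cite{BFRS}.

\begin{Lemma}\label{lem:swap}
Let $\cS$ be slightly degenerate and spherical, with invertible objects of dimension $1$. There is an element $\Sigma\in\tPic(\cS\bx\cS)$ such that $\Sigma^2=1$ and $\partial\Sigma$ is the exchange of the two factors.
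\end{Lemma}
\begin{proof}
Let $\cM$ be $\cS$, regarded as a module category through the tensor functor $\otimes\colon\cS\bx\cS\to\cS$. Its category of module endofunctors is the centralizer of $f$ in $\cZ(\cS)$.

Let $X^\pm\in\cZ(\cS)$ denote $X$ equipped with the braiding and with the reverse braiding. These objects generate a copy of $\cS\bx\cS^{\rm rev}$, which is the whole centralizer of $f$ by a count of Frobenius--Perron dimensions. We have
\[
\alpha^\pm(X\boxtimes Y)=X^\pm\otimes Y^\mp .
\]
So $\cM$ is invertible, and $\partial\cM$ exchanges the two factors as categories over $\SV$.

The spherical structure of $\cS$ gives a trace on $\cM$. Its normalizations are $t=D\cdot d$, where $D^2=d(\underline{\operatorname{End}}(1))$. We fix $D$, and we set $\Sigma=(\cM,t)$.

By (F1), the inverse $\cM^{\rm op}$ is either $\cM$ or $\cM\cK$. The object $f$ acts freely on the simple objects of $\cM$ and of $\cM^{\rm op}$, whereas it fixes those of $\cM\cK$. Hence $\cM^{\rm op}\simeq\cM$.

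Such an equivalence preserves Frobenius--Perron dimensions. It therefore sends the object $1\in\cM^{\rm op}$ to an invertible object of $\cS$, on which $t$ takes the value $D$. The inverse trace takes the value $D$ on $1\in\cM^{\rm op}$, because $t$ is normalized. Thus $\Sigma^{-1}=\Sigma$.
\end{proof}

\begin{Proposition}\label{prop:product}
Let $\cS^+$ be as in \eqref{eq:product}, with every $\cS_a$ equivariantly spherical. Then $\tPic(\cS^+)\to\Pic(\cS^+)$ has a section.
\end{Proposition}
\begin{proof}
Put $\cS_0=\cQ$, which is equivariantly spherical by Lemma~\ref{lem:positive}. We give $\cS^+$ the product spherical structure. For each equivalence class of s-simple factors, we fix a model, a section for it as in (E2), and an element $\Sigma$ as in Lemma~\ref{lem:swap}. We identify every factor in that class with the model, over $\SV$. Let $W$ be the product of symmetric groups that permutes the identified factors.

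By induction, $\Sigma$ gives an element $\Sigma_{ab}\in\tPic(\cS^+)$ for each ordered pair of identified factors. Let $\tau$ be the transposition of $a$ and $b$. Lemma~\ref{lem:swap} and Proposition~\ref{prop:tpic}(2) give
\[
\Sigma_{ab}^2=1,\qquad \Sigma_{ab}\,\Sigma_{cd}\,\Sigma_{ab}^{-1}=\Sigma_{\tau(c)\tau(d)}.
\]
In particular, $\Sigma_{ab}=\Sigma_{ba}$. These relations present $W$. Moreover, conjugation by $\Sigma_{ab}$ permutes the images of the chosen sections, and those images commute with one another. We thus obtain a homomorphism
\[
\Psi\colon\Big(\prod_{a=0}^n\Pic(\cS_a)\Big)\rtimes W\longrightarrow\tPic(\cS^+).
\]
Let $\overline\Psi$ be its composite with the projection to $\Pic(\cS^+)$. It suffices to show that $\overline\Psi$ is surjective, and that $\Psi$ is trivial on the kernel of $\overline\Psi$.

Let $\cN\in\Pic(\cS^+)$. The autoequivalence $\partial\cN$ preserves the pointed part $\cQ$ and its centralizer, and so it permutes the s-simple factors. After multiplying $\cN$ by an element of $\overline\Psi(W)$, we may assume that $\partial\cN$ preserves each factor. An autoequivalence over $\SV$ is determined by its restrictions to the factors. By (E1), a further multiplication therefore makes $\partial\cN$ trivial. Then $\cN$ is trivial or equal to $\cK$ by (F1), and $\cK$ lies in the image of $\overline\Psi$. This proves surjectivity.

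Now let $((\cN_a),w)$ be in the kernel of $\overline\Psi$. Applying $\partial$ shows that $w=1$, and that each $\partial\cN_a$ is trivial. By (F1), each $\cN_a$ is trivial or equal to $\cK$, and the second case occurs an even number of times. By (E2), $\Psi$ sends each of these copies of $\cK$ to the same element $(\cK,+\sqrt2)$, which has order two. So $\Psi((\cN_a),w)=1$.
\end{proof}

\subsection{Reduction to simple categories}

\begin{Theorem}\label{thm:sufficient}
A non-degenerate braided fusion category whose simple factors are equivariantly spherical is ribbon.
\end{Theorem}
\begin{proof}
By Propositions~\ref{prop:product} and~\ref{prop:tpic}(1), every central extension of $\cS^+$ is spherical. We conclude using Proposition~\ref{prop:core}.
\end{proof}

For the converse, we fix $\varsigma\in\Aut(\C)$ with $\varsigma(\sqrt2)=-\sqrt2$. We write ${}^\varsigma(-)$ for Galois conjugation by $\varsigma$.

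\begin{Lemma}\label{lem:diagonal}
Let $\cS$ be slightly degenerate and spherical, with invertible objects of dimension $1$. If both $\cS$ and $\cS\bx{}^\varsigma\cS$ have a section, then $\cS$ has a parity character.
\end{Lemma}
\begin{proof}
Let $s$ be a section for $\cS$, with $s(\cK)=(\cK,\varepsilon\sqrt2)$. By Proposition~\ref{prop:tpic}(3), the formula $\cM\mapsto s(\cM)\cdot{}^\varsigma s(\cM)$ defines a homomorphism
\[
\Pic(\cS)\to\tPic(\cS\bx{}^\varsigma\cS).
\]
It sends $\cK$ to $(\cK,\varepsilon\sqrt2)\cdot(\cK,-\varepsilon\sqrt2)=-1$. A section for $\cS\bx{}^\varsigma\cS$ gives a retraction of the target onto $\{\pm1\}$. The composite is a parity character.
\end{proof}

\begin{Theorem}\label{thm:equivalent}
Every braided fusion category is ribbon if and only if every s-simple category is equivariantly spherical.
\end{Theorem}
\begin{proof}
A braided fusion category embeds in its center, which is non-degenerate. So the condition is sufficient by Theorem~\ref{thm:sufficient}. Conversely, assume the ribbon conjecture, and let $\cS$ be s-simple.

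\emph{The split case.} Suppose that $\cS=\cA\boxtimes\SV$. The category $\cA$ is spherical, and it has neither non-trivial gradings nor non-trivial invertible objects. By Proposition~\ref{prop:nonribbon}, it has a section. We have $\Aut(\cS/\SV)=\Aut^{\rm br}(\cA)\cong\Pic(\cA)$. This proves (E1), and it shows with (F1) that
\begin{equation}\label{eq:split}
\Pic(\cS)=\Pic(\cA)\times\langle\cK\rangle.
\end{equation}
Property (E2) follows.

\emph{The spherical structure.} From now on, $\cS$ is not split. Let $\cS'$ be the adjoint subcategory of $\cC(\mathfrak{sl}_2,6)$. It is slightly degenerate and pseudo-unitary, and it has no non-trivial grading. A spherical structure on $\cS\bx\cS'$ restricts to the positive one on $\cS'$. It therefore gives a spherical structure on $\cS$ with $d(f)=1$.

\emph{Property \textup{(E2)}.} The categories $\cS$, $\cS\bx\cS$ and $\cS\bx{}^\varsigma\cS$ have no non-trivial grading. By Proposition~\ref{prop:nonribbon}, each of them has a section. Lemma~\ref{lem:diagonal} provides a parity character, and (E2) follows.

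\emph{Property \textup{(E1)}.} Let $\cL=\cS\oplus\cR$ be a minimal extension. It has exactly two spherical structures, which correspond to the normalized traces $\pm t$ on $\cR$. Changing the sign of $t$ changes the sign of the twist on $\cR$. The subcategory $\cS$ contributes zero to the Gauss sum $\tau$, because $\theta_{f\otimes X}=-\theta_X$. Hence
\[
\tau(\cL,-t)=-\tau(\cL,t)\neq0.
\]

Let $F\in\Aut(\cS/\SV)$, and put $\nu=\nu(F)$. The extension $(\cL,t)^F$ has Gauss sum $\tau(\cL,t)$. The extensions $(\cL,\pm t)\bx\cE_\nu$ have Gauss sums $\pm e^{2\pi i\nu/16}\tau(\cL,t)$. It follows that $\nu\in\{0,8\}$.

Suppose that $\nu=8$. The same comparison gives $(\cL,t)^F\simeq(\cL,-t)\bx\cE_8$. As $\cE_8$ is pointed, acting by it does not change the odd component as an $\cS$-module category with trace. So $F$ transports $(\cR,t)$ to $(\cR,-t)$.

Computing with the minimal extension $\cL\bx\cL$ of $\cS\bx\cS$, we find $\nu(F\bx F)=8+8=0$. By Corollary~\ref{cor:nu}, we have $F\bx F=\partial\cN$ for some $\cN$. Let $r\in\tPic(\cS\bx\cS)$ be induced from $(\cR,t)$ in the first factor. By Proposition~\ref{prop:tpic}(2), a lift of $\cN$ conjugates $r$ to $-r$. This is impossible in a split central extension. Hence $\nu(F)=0$, and Corollary~\ref{cor:nu} gives (E1).
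\end{proof}

\subsection{The supercohomology class}

Let $\cS$ be s-simple and Galois conjugate to a pseudo-unitary category. By (F1) and Lemma~\ref{lem:positive}, there is a central extension
\[
1\to\langle\cK\rangle\to\Pic(\cS)\to\Gamma_\cS\to1,\qquad \Gamma_\cS=\Aut(\cS/\SV).
\]
Its class $\alpha_\cS\in H^2(\mathrm B\Gamma_\cS;\Z/2)$ is invariant under Galois conjugation. It vanishes exactly when $\cS$ has a parity character.

\begin{Theorem}\label{thm:alpha}
Let $\cS$ be a pseudo-unitary s-simple category.
\begin{enumerate}
\item If $\alpha_\cS=0$, then every Galois conjugate of $\cS$ is equivariantly spherical.
\item If $\alpha_\cS\ne0$, then there is a non-degenerate braided fusion category with no ribbon structure whose simple factors are $\cS$, ${}^\varsigma\cS$ and their reverses.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Lemma~\ref{lem:positive} gives (E1) and a section. If necessary, we multiply this section by a parity character.

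(2) By \eqref{eq:split}, which holds for every split s-simple category, $\cS$ is not split. So $\cT=\cS\bx{}^\varsigma\cS$ has no non-trivial grading. It has no section by Lemma~\ref{lem:diagonal}. Proposition~\ref{prop:nonribbon} gives a $G$-crossed extension $\cD$ of $\cT$ such that $\cZ(\cD)$ is not ribbon.

It remains to identify the simple factors of $\cZ(\cD)$. This category contains $\Rep(G)$, and the de-equivariantization of the centralizer of $\Rep(G)$ is $\cZ(\cT)$ \cite{GNN}. The centralizer of $f$ in $\cZ(\cT)$ is $\cT\bx\cT^{\rm rev}$. An invertible object outside this centralizer would define a non-trivial grading of $\cT$, so that $1$ and $f$ are the only invertible objects of $\cZ(\cT)$.

A minimal non-trivial Tannakian subcategory $\cE\subset\cZ(\cT)$ would thus satisfy $\cE=\cE_{\rm ad}$. It would meet each of the four s-simple factors of $\cT\bx\cT^{\rm rev}$ trivially. By Lemma~\ref{lem:disjoint}, it would centralize $\cT\bx\cT^{\rm rev}$ and lie in $\SV$, which is absurd. Hence $\cZ(\cT)$ is the core of $\cZ(\cD)$, and the simple factors are as claimed.
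\end{proof}

Following \cite{D}, we write $SH^4(X)$ for the group of homotopy classes of maps $X\to\mathrm B^2\mathbf{2SVect}^\times$. The target has homotopy groups $\Z/2$, $\Z/2$ and $\C^\times$ in degrees $2$, $3$ and $4$, and its first $k$-invariant is $\mathrm{Sq}^2$ \cite[Section~4.1]{D}.

\begin{Proposition}\label{prop:square}
The class $\alpha_\cS$ is the bottom layer of a class $\pi_\cS\in SH^4(\mathrm B\Gamma_\cS)$. In particular, $\alpha_\cS^2=0$ in $H^4(\mathrm B\Gamma_\cS;\Z/2)$.
\end{Proposition}
\begin{proof}
The braided functor $\mathbf{2SVect}\to\cZ(\mathbf{Mod}(\cS))$ makes the loop space $\mathrm B\mathbf{2SVect}^\times$ act on $\mathrm B\mathbf{Mod}(\cS)^\times$. The orbit map is the inclusion $\langle\cK\rangle\subset\Pic(\cS)$ on $\pi_1$. It is an isomorphism on the higher homotopy groups, because $1$ and $f$ are the only invertible objects of $\cS$.

The homotopy quotient is therefore $\mathrm B\Gamma_\cS$, and we obtain a principal fibration over it. Let $\pi_\cS$ be its classifying map. The bottom layer of $\pi_\cS$ classifies the extension of fundamental groups, and so it equals $\alpha_\cS$. The first $k$-invariant gives $\alpha_\cS^2=\mathrm{Sq}^2\alpha_\cS=0$.
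\end{proof}

\begin{Corollary}\label{cor:ribbon}
Let $\cB$ be a non-degenerate braided fusion category, each of whose simple factors is Galois conjugate to a pseudo-unitary category. If $\alpha_\cS=0$ for every factor $\cS$, then $\cB$ is ribbon. Moreover, $\alpha_\cS=0$ in each of the following cases:
\begin{enumerate}
\item $\cS$ is split;
\item the field generated by the Frobenius--Perron dimensions of the objects of $\cS$ does not contain $\sqrt2$;
\item the Sylow $2$-subgroups of $\Gamma_\cS$ are cyclic, elementary abelian or dihedral.
\end{enumerate}
\end{Corollary}
\begin{proof}
The first claim follows from Theorems~\ref{thm:sufficient} and~\ref{thm:alpha}. Case (1) follows from \eqref{eq:split}.

In case (2), we may assume that $\cS$ is pseudo-unitary. Choose $\sigma$ that fixes this field and negates $\sqrt2$. The positive spherical structure of $\cS$ is also $\sigma$-positive. So Lemma~\ref{lem:positive} gives two sections that differ on $\cK$, and their ratio is a parity character.

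In case (3), let $P$ be a Sylow $2$-subgroup. No non-zero class in $H^2(\mathrm BP;\Z/2)$ has square zero. This is clear for cyclic groups, and the mod $2$ cohomology rings of elementary abelian and dihedral groups are reduced. By Proposition~\ref{prop:square}, $\alpha_\cS$ restricts to zero on $P$. Restriction to $P$ is injective, so that $\alpha_\cS=0$.
\end{proof}

\subsection{Examples}

\begin{Example}
Let $\cS$ be s-simple, with minimal extension $\cC(\mathfrak g,k)$ for $\mathfrak g$ of type $A_1$, $B_r$ or $C_r$. This extension has at most two braided autoequivalences \cite{EM}. By the proof of Lemma~\ref{lem:positive}, every braided autoequivalence of $\cS$ extends to it. Hence $|\Gamma_\cS|\le4$, and Corollary~\ref{cor:ribbon}(3) applies.

Consequently, a non-degenerate category is ribbon whenever its simple factors are arbitrary Galois conjugates of these categories and of split pseudo-unitary ones. No condition is needed on the multiplicities of the factors, on the pointed part of the core, or on the group that is gauged.
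\end{Example}

\begin{Example}
Theorem~\ref{thm:sufficient} also allows factors that have no pseudo-unitary Galois conjugate. Let $\cA$ be a simple non-pointed modular category without non-trivial braided autoequivalences. Then $\Pic(\cA\boxtimes\SV)=\langle\cK\rangle$ by \eqref{eq:split}, so that $\cA\boxtimes\SV$ is equivariantly spherical.
\end{Example}

\begin{Example}
Suppose that all simple factors of $\cB$ are Galois conjugate to pseudo-unitary categories, and that those with $\alpha\neq0$ are equivalent to one another. After a Galois conjugation of $\cB$, the latter are pseudo-unitary. So $\cB$ is ribbon, by Lemma~\ref{lem:positive} and Theorems~\ref{thm:alpha} and~\ref{thm:sufficient}. A counterexample with factors of this kind thus needs two inequivalent factors with $\alpha\neq0$.
\end{Example}

\begin{Remark}
Under the classification in \cite{D}, the pair $(\Gamma_\cS,\pi_\cS)$ defines a fermionic strongly fusion 2-category with trivial twist, whose group of invertible objects is $\Pic(\cS)$. Such a group can be a non-split extension of the group of components: by \cite[Appendix~A]{D}, this happens for $\Z/4\oplus\Z/4$. By Theorem~\ref{thm:alpha}, the ribbon conjecture fails if any non-split example arises in this way from a pseudo-unitary s-simple category.
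\end{Remark}

\end{document}
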